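\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cB}{{\cal B}}
\newcommand{\bD}{{\bf D}}
\newcommand{\tV}{\widetilde V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{Mean Field Quantum Dynamics:\\ the Exact Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
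We determine the order of the trace norm distance between the $k$-particle marginal of an initially factorized system of $N$ mean field bosons and its Hartree approximation, uniformly in $1\le k\le N$. For a class of three-dimensional potentials containing $|x|^{-\beta}$ for all $0<\beta<3$, the distance is bounded above and below by multiples of $\min\{1,k/N+\sqrt k\,\delta_N\}$, where $\delta_N$ is the error of the Born approximation to the scattering length. In particular the rate $1/N$, previously known for locally square integrable potentials, holds exactly when the singular part of the potential belongs to $H^{-1}$, that is, for $\beta<5/2$. For bounded potentials we obtain the bound $Ck(e^{4\|V\|_\infty|t|}-1)/N$ in every dimension.
\end{abstract}

\section{Introduction}

Let $N\ge2$ bosons in $\bR^3$ evolve according to the Hamiltonian
\begin{equation}\label{H}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1N\sum_{i<j}V(x_i-x_j),
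\end{equation}
where $V$ is real and even. Given a unit vector $\ph\in L^2$, let $\gamma^{(k)}_{N,t}$ be the $k$-particle marginal of $\psi_{N,t}=e^{-iH_Nt}\ph^{\otimes N}$, normalized to have trace one. Let $\ph_t$ solve the Hartree equation
\begin{equation}\label{hartree}
i\partial_t\ph_t=-\Delta\ph_t+(V*|\ph_t|^2)\ph_t,\qquad \ph_0=\ph .
\end{equation}
The subject of this paper is the size of
\[
D_k(t)=\tr\Big|\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}\Big| .
\]

Convergence results go back to Hepp \cite{H}, Ginibre and Velo \cite{GV}, Spohn \cite{S} and, for the Coulomb potential, Erd\H os and Yau \cite{EY}. Rodnianski and Schlein \cite{RS} obtained the rate $N^{-1/2}$. The rate $1/N$ was reached by Erd\H os and Schlein \cite{ES} for bounded $V$ with $\widehat V\in L^1$, with a constant exponential in $k$. It was extended to $V^2\le C(1-\Delta)$ by Chen, Lee and Schlein \cite{CLS} (see also \cite{CL,MPP}), and to $V\in L^2+L^\infty$ by Chen, Lee and Lee \cite{CLL}. The last class contains $|x|^{-\beta}$ for $\beta<3/2$. Knowles and Pickl \cite{KP} treated $\beta<5/2$ for more regular data, but with a smaller power of $N$, which degenerates as $\beta\to5/2$. Regarding the dependence on $k$, the best bounds known to us are $k^2/N$ for bounded potentials, due to Paul, Pulvirenti and Simonella \cite{PPS}, and $\sqrt{k/N}$ for $V\in L^2+L^\infty$ \cite{KP}.

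\medskip

We find the true order in both $N$ and $k$. Write $V=V_s+V_r$, with both parts even and $0\le V_s\in L^1(\bR^3)$, and define
\begin{equation}\label{delta}
\delta_N=\sup_{w\in H^1(\bR^3;\bR)}\Big\{\int V_s\,(2w-w^2)-2N\|w\|_{H^1}^2\Big\}.
\end{equation}
With $\|\nabla w\|_2$ in place of $\|w\|_{H^1}$, this would be $\int V_s-8\pi N\mathfrak a$, where $\mathfrak a$ is the scattering length of $V_s/N$. We show in Lemma \ref{lem:w} that $\delta_N\to0$, and that $N\delta_N$ is bounded if and only if $V_s\in H^{-1}$. The Hamiltonian is always understood as a form sum. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $V_s\in L^1(\bR^3)$, $0\le V_s(x)\le C|x|^{-3}$ and $V_r\in L^2+L^\infty$. Let $\ph\in H^2(\bR^3)$ and $T>0$. Then, for all $1\le k\le N$,
\[
\sup_{0\le t\le T}D_k(t)\le C\min\Big\{1,\ \frac kN+\sqrt k\,\delta_N\Big\}.
\]
Suppose in addition that there is no bounded function $v$ with $V(x-y)=v(x)+v(y)$ for almost all $(x,y)$ such that $\ph(x)\ph(y)\ne0$. Then, for all $N\ge N_0$ and $1\le k\le N$,
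\[
\sup_{0\le t\le T}D_k(t)\ge c\,\min\Big\{1,\ \frac kN+\sqrt k\,\delta_N\Big\}.
\]
The positive constants $c,C,N_0$ depend only on $V_s,V_r,\ph$ and $T$.
\end{theorem}

The additional assumption excludes trivial interactions such as a constant $V$. It holds for every $\ph$ if $V$ is unbounded at the origin. For $V=|x|^{-\beta}$, the supremum of $D_k$ is therefore comparable to the minimum of $1$ and
\[
\frac kN\quad\Big(0<\beta<\frac52\Big),\qquad
\frac{k+\sqrt k\log N}{N}\quad\Big(\beta=\frac52\Big),\qquad
\frac kN+\sqrt k\,N^{-\frac{3-\beta}{\beta-2}}\quad\Big(\frac52<\beta<3\Big).
\]
Thus the rate $1/N$ holds up to $\beta=5/2$ and fails from there on. For $\beta\ge3$ the mean field $V*|\ph|^2$ is infinite.

\medskip

On the way we prove two upper bounds for other classes of systems. The first allows singularities of any shape and location, and strongly attractive ones.

\begin{theorem}\label{thm:gen}
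Suppose that $0\le V_s\in L^1(\bR^3)$, $V_r\in L^1+L^\infty$, and $|V_r|\le-\theta\Delta+C$ for some $\theta<2$. For $\ph\in H^2(\bR^3)$, $0\le t\le T$ and $1\le k\le N$,
\[
D_k(t)\le Ck\,(N^{-1}+\delta_N).
\]
In particular $D_k(t)\le Ck/N$ if $V_s\in H^{-1}$, for example if $V_s\in L^{6/5}$.
\end{theorem}

This covers every even $V\in L^1+L^\infty$ whose negative part obeys the stated form bound. The second bound contains the main theorem of \cite{ES}.

\begin{theorem}\label{thm:bdd}
In (\ref{H}) and (\ref{hartree}), replace $-\Delta$ by any self-adjoint operator on $L^2(\bR^\nu)$, $\nu\ge1$. If $V\in L^\infty(\bR^\nu)$ and $\ph\in L^2(\bR^\nu)$, then for all $t\in\bR$ and $1\le k\le N$,
\[
D_k(t)\le C\,\frac kN\,\big(e^{4\|V\|_\infty|t|}-1\big),
\]
with a universal constant $C$.
\end{theorem}

In Theorems \ref{thm:main} and \ref{thm:gen} we do not track the dependence on $T$, and we do not know whether $H^2$ can be replaced by $H^1$. For $H^1$ data and $V\in L^2+L^\infty$, the rate $k/N$ does follow, by inserting the bound $D_1\le Ce^{K|t|^{3/2}}/N$ of \cite{CLL} into (\ref{boost}) below.

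\medskip

We use the projections and the symmetrization argument of Pickl \cite{P1}. As in \cite{KP}, the kinetic energy of the particles outside the condensate is estimated through energy conservation. That estimate contains a term which is linear in the excitations. It limits the rate in \cite{KP}, and it is handled by a parity argument in \cite{MPP}. Here we bound it by the off-diagonal part $u$ of $\gamma^{(1)}_{N,t}$, and close a Gr\"onwall inequality using the equation for $u$. Strichartz estimates entered the problem in \cite{CL,CLL}. To reach the term $\sqrt k\,\delta_N$ we add a pair term, built from the scattering solution, to the number of excitations. This idea comes from the Gross--Pitaevskii theory \cite{P2,BOS}, and our operator is of the form used by Brennecke and Kroschinsky \cite{BK}. Factorized data lack the correlations assumed in \cite{BK}, so we study the resolvent of this operator instead of its expectation.

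\medskip

Section \ref{sec:static} expresses $D_k$ through $u$ and the number of excitations. In Section \ref{sec:one} we compute the evolution of these quantities and prove Theorem \ref{thm:bdd}. Section \ref{sec:energy} contains the energy estimate and the proof of Theorem \ref{thm:gen}. Pair correlations are studied in Section \ref{sec:pair}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\medskip

{\it Notation.} We usually drop the indices $N,t$ and take $t\ge0$. Subscripts on an operator name the particles on which it acts; thus $V_{12}=V(x_1-x_2)$. In a product such as $Vg$, with $g$ a function of $(x,y)$, $V$ stands for $V(x-y)$. The symbol $\|\cdot\|$ is the $L^2$ norm or the operator norm, and scalar products are antilinear in the first entry. We put
\[
p=|\ph_t\ra\la\ph_t|,\quad q=1-p,\quad \cN=\sum_jq_j,\quad S=(1-\Delta)^{1/2},\quad\mu=\frac kN,\quad\eps=\frac1N+\delta_N .
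\]
Constants never depend on $N$, $k$ or $t\in[0,T]$.

\section{Marginals and Excitations}\label{sec:static}

For a symmetric $N$-particle vector $\chi$ with $\|\chi\|\le1$ we write $\la X\ra=\la\chi,X\chi\ra$ and $\alpha=\|q_1\chi\|^2$. Unless we say otherwise, $\chi=\psi$. We also set
\[
u=q\gamma^{(1)}\ph,\qquad m(n)=\min\{\mu n,\sqrt{\mu n}\},\qquad\bar m=\la m(\cN)\ra,\qquad e_\kappa=\la\min\{1,\kappa\cN/N\}\ra .
\]

\begin{proposition}\label{prop:static}
For every symmetric unit vector $\psi$ and $1\le k\le N$,
\begin{equation}\label{static}
\max\big\{e_k,\ 2\sqrt k\,\|u\|-4\bar m\big\}\le D_k\le2\sqrt k\,\|u\|+8\sqrt{\bar m(\bar m+\mu)} .
\end{equation}
\end{proposition}

Since $\bar m\le k\alpha$ and $D_1\ge2\max\{\alpha,\|u\|\}$, it follows that
\begin{equation}\label{boost}
D_k\le2\sqrt k\,\|u\|+8k\sqrt{\alpha(\alpha+1/N)}\le5kD_1+4k/N .
\end{equation}

\begin{proof}
Let $\psi_n$ be the component of $\psi$ with $\cN=n$. Let $P_j$ be the spectral projection of $q_1+\dots+q_k$ for the eigenvalue $j$. By symmetry $\|P_j\psi_n\|^2=\pi_j(n)\|\psi_n\|^2$, where $\pi_j(n)$ is the probability that a random $k$-subset of $\{1,\dots,N\}$ meets $\{1,\dots,n\}$ in $j$ points. Put $\eta_j=P_j\gamma^{(k)}\ph^{\otimes k}$ and $\eta=\sum_{j\ge1}\eta_j$. The block decomposition of $\gamma^{(k)}$ with respect to $P_0$ gives
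\[
2\max\{\la1-P_0\ra,\|\eta\|\}\le D_k\le2\la1-P_0\ra+2\|\eta\| .
\]
From $1-\mu n\le\pi_0(n)\le e^{-\mu n}$ we get $e_k/2\le\la1-P_0\ra\le\bar m$.

Let $j\ge2$. For $F=P_jF$, the operator $|\ph^{\otimes k}\ra\la F|$ lowers $\cN$ by $j$, and its expectation is $\la F,\eta_j\ra$. Hence $\|\eta_j\|\le\sum_{n\ge j}\sqrt{\pi_j(n)}\,\|\psi_{n-j}\|\|\psi_n\|$. Since $m(n)\le j\,m(n-j+1)\le j(m(n-j)+\mu)$, the Schwarz inequality gives
\[
\|\eta_j\|^2\le(\bar m+\mu)\sum_{n\ge j}\frac{j\,\pi_j(n)}{m(n)}\|\psi_n\|^2 .
\]
The first two factorial moments of $\pi_j(n)$ are at most $\mu n$ and $(\mu n)^2$, so $\sum_{j\ge2}j\pi_j(n)\le m(n)^2$. Thus $\sum_{j\ge2}\|\eta_j\|^2\le\bar m(\bar m+\mu)$.

Finally $\|\eta_1\|=\sqrt k\|\tilde u\|$, where $\tilde u\perp\ph$ is defined by $\la f,\tilde u\ra=\la A_1p_2\cdots p_k\ra$ for unit vectors $f\perp\ph$, with $A=|\ph\ra\la f|$. Put $Q=1-p_2\cdots p_k$. Since $Q\psi_0=0$,
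\[
\sqrt k\,|\la f,u-\tilde u\ra|\le\sum_{n\ge2}\sqrt k\,\|Q\psi_{n-1}\|\|q_1\psi_n\|
\le\sum_{n\ge2}\sqrt{2m(n-1)m(n)}\,\|\psi_{n-1}\|\|\psi_n\|\le2\bar m .
\]
These bounds imply (\ref{static}).
\end{proof}

\begin{lemma}\label{lem:av}
Let $I\subset\{1,\dots,N\}$. Let $\Theta_j$, $j\in I$, be copies of a bounded operator acting on particle $j$ and on a fixed set of particles outside $I$. If $\xi$ is symmetric in the variables in $I$, then for distinct $j,l\in I$,
\[
\Big\|\frac1{|I|}\sum_{i\in I}q_i\Theta_i\xi\Big\|^2\le\frac{\|\Theta_j\xi\|^2}{|I|}+|\la\Theta_jq_l\xi,\Theta_lq_j\xi\ra|\le\frac{\|\Theta_j\xi\|^2}{|I|}+\|\Theta_jq_l\xi\|^2 .
\]
\end{lemma}

\begin{proof}
Expand the square, and use $[q_l,\Theta_j]=0$ in the off-diagonal terms.
\end{proof}

Define $\Xi$ by $p_1p_2\chi=\ph\otimes\ph\otimes\Xi$. For a function $K$ of two variables put
\[
\cP(K)=\la K\otimes\Xi,\,q_1q_2\chi\ra .
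\]
This does not change if the two variables of $K$ are exchanged. Averaging the second particle over $\{2,\dots,N\}$, we obtain from Lemma \ref{lem:av}
\begin{equation}\label{P}
|\cP(K)|\le\|K\|\sqrt{\alpha(\alpha+2/N)} .
\end{equation}

\section{Growth of Excitations}\label{sec:one}

We treat the settings of Theorems \ref{thm:gen} and \ref{thm:bdd} together. In the second we rescale time so that $\|V\|_\infty=1$ and take $V_s=0$; all constants are then universal.

In the first setting, (\ref{hartree}) has a unique global solution in $C(\bR;H^2)\cap C^1(\bR;L^2)$, which conserves mass and energy. This is the standard subcritical theory \cite{C}. The energy controls the $H^1$ norm because $\theta<2$. The $H^2$ regularity persists because $\|(V*|\ph|^2)\ph\|_{H^2}\le C(1+\|\ph\|_\infty^2)\|\ph\|_{H^2}$ and, by the Strichartz estimates, $\ph\in L^2_{\rm loc}(\bR;L^\infty)$. In particular $\|\ph_t\|_{H^2}+\|\ph_t\|_\infty\le C$ on $[0,T]$. The form domain $\cQ$ of $H_N$ consists of those $\chi\in H^1$ for which all $V_{s,ij}^{1/2}\chi$ are in $L^2$.

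Put $\Phi=V*|\ph|^2$, $\bar\Phi=\la\ph,\Phi\ph\ra$, $h=-\Delta+\Phi$, and
\[
\tV_{12}=V_{12}-\Phi_1-\Phi_2+\bar\Phi,\qquad\Lambda=1+V_s+|V_r| .
\]
The following facts will be used without further comment:
\[
p_1\tV_{12}p_1=p_2\tV_{12}p_2=0,\qquad|\tV_{12}|\le C\Lambda_{12},\qquad\|\Lambda_{12}^{1/2}p_1\|\le C .
\]
The Hamiltonian takes the form
\begin{equation}\label{split}
H_N=\sum_jh_j+\frac1N\sum_{i<j}\tV_{ij}-\frac1N\sum_j\Phi_j-\frac{N-1}2\bar\Phi .
\end{equation}
With $\bD X=i\dot X+[X,H_N]$, understood as a form, we have $i\frac d{dt}\la\psi,X\psi\ra=\la\psi,\bD X\psi\ra$. In the first setting this holds whenever $X$ is $C^1$ in operator norm and $X,X^*$ are bounded on $\cQ$, because $\psi\in C(\bR;\cQ)\cap C^1(\bR;\cQ^*)$. In the second setting one differentiates in the interaction picture, where all operators are bounded.

A {\it test orbit} is a solution of $i\dot f=hf$. In the first setting we require $f_0\in H^2$; then $f\in C(\bR;H^2)$, since $\Phi$ is a multiplier on $H^2$. Scalar products of test orbits are conserved, and $\ph$ is itself a test orbit. We write $\cW=\|\Lambda_{12}^{1/2}q_2\chi\|^2\ge\alpha$.

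\begin{lemma}\label{lem:one}
(a) For symmetric $\chi\in\cQ$ with $\|\chi\|\le1$, and $\cC=\la p_1q_2\chi,(V_{12}-\Phi_1)q_1q_2\chi\ra$,
\[
\la\bD q_1\ra=-2i\,\frac{N-1}N\im\big(\cP(V\ph\otimes\ph)+\cC\big)+O(\sqrt\alpha/N).
\]
(b) Let $f\perp\ph$ be a normalized test orbit, and $\sigma^2=\la q_2\psi,(\Lambda*|f|^2)_2\,q_2\psi\ra$. Then
\[
\Big|i\frac d{dt}\la f,u\ra-\frac{N-1}N\cP(Vf\otimes\ph)\Big|\le2c_0\|u\|+C\sigma\sqrt{\cW}+\frac CN ,
\]
where $c_0\le C$, and $c_0=1$ in the setting of Theorem \ref{thm:bdd}.
\end{lemma}

\begin{proof}
(a) By (\ref{split}), $\la\bD q_1\ra=-2i\frac{N-1}N\im\la p_1\tV_{12}q_1\ra-\frac1N\la[q_1,\Phi_1]\ra$. Insert $1=p_2+q_2$ on both sides of $\tV_{12}$. The term $\la p_1q_2\tV_{12}q_1p_2\ra$ is real by symmetry. The other two nonzero terms are $\cP(V\ph\otimes\ph)$ and $\cC$.

(b) With $A=|\ph\ra\la f|$ we have $\la f,u\ra=\la A_1\ra$ and $\la\bD A_1\ra=\frac{N-1}N\la[A_1,\tV_{12}]\ra+O(1/N)$. Note that $\sigma^2\ge\alpha$. Since $A=pAq$,
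\[
|\la\tV_{12}A_1\ra|=|\la q_1\psi,\tV_{12}A_1q_1\psi\ra|\le C\sqrt{\alpha\cW}.
\]
On the other hand,
\[
\la A_1\tV_{12}\ra=\la A_1^*q_2\psi,\tV_{12}(1-p_1p_2)\psi\ra+\cP(\tV f\otimes\ph)+\la q_2A_1\tV_{12}p_1p_2\ra+\la p_2A_1\tV_{12}p_1q_2\ra .
\]
The first term is at most $C\sigma\sqrt\cW$. The second equals $\cP(Vf\otimes\ph)+O(\alpha+1/N)$, by (\ref{P}). The operators in the last two terms are $p\otimes|\zeta\ra\la\ph|$ and $p\otimes|\ph\ra\la\zeta'|$, where
\[
\zeta=q\big[(V*(\bar f\ph))\ph\big],\qquad\zeta'=q\big[(V*(f\bar\ph))\ph\big].
\]
These vectors have norm at most $c_0$ by Young's inequality. Replacing $p$ by $1$ costs $O(\alpha)$ and leaves $\la u,\zeta\ra+\la\zeta',u\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
We have $|\cC|\le2\|p_1q_2\psi\|\|q_1q_2\psi\|\le\alpha$. Lemma \ref{lem:one}(a) and (\ref{P}) give $|\dot\alpha|\le4\alpha+C\sqrt{\alpha/N}$, hence $\sqrt\alpha\le CN^{-1/2}(e^{2t}-1)$. Since $\sigma^2,\cW\le2\alpha$, part (b), applied to test orbits with arbitrary final data orthogonal to $\ph_t$, gives
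\[
\|u_t\|\le\int_0^t\big(2\|u_s\|+Ce^{4s}/N\big)ds .
\]
Thus $\|u_t\|\le C(e^{4t}-1)/N$, and the claim follows from (\ref{boost}).
\end{proof}

\section{Energy of the Excitations}\label{sec:energy}

In this section we make the assumptions of Theorem \ref{thm:gen}. From now on $N\ge10$, since the upper bounds are trivial for bounded $N$. The integral kernel $G$ of $S^{-2}$ satisfies $0\le G(x)\le1/(4\pi|x|)$ and $G\in L^1\cap L^2$.

\begin{lemma}\label{lem:w}
(a) The supremum (\ref{delta}) is attained at an even function $w$ with $0\le w\le1$, and
\[
Y:=V_s(1-w)=2N(1-\Delta)w,\qquad\delta_N=\int V_sw=\int V_sw^2+2N\|w\|_{H^1}^2 .
\]
(b) $N\delta_N$ increases to $\frac12\|V_s\|_{H^{-1}}^2\in[0,\infty]$, and $\delta_N\to0$. Replacing $V_s$ by $V_s1_{\{V_s>M\}}$, for fixed $M$, changes $\eps$ by at most a bounded factor.

\noindent(c) Let $V_s=|x|^{-\beta}1_{\{|x|<1\}}$. Then $\eps$ is comparable to $1/N$ for $\beta<5/2$, to $N^{-1}\log N$ for $\beta=5/2$, and to $N^{-(3-\beta)/(\beta-2)}$ for $5/2<\beta<3$.
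\end{lemma}

\begin{proof}
(a) We have to minimize the strictly convex and coercive functional $2N\|w\|_{H^1}^2+\int V_s(1-w)^2$. Truncating $w$ to $[0,1]$ does not increase it. The identities follow from the Euler--Lagrange equation and from the variation $w\to(1+s)w$.

(b) The first claim follows on substituting $w=\omega/N$ in (\ref{delta}). Let $W=V_s1_{\{V_s>M\}}$. Splitting the term $2N\|w\|_{H^1}^2$ into two halves, and using the monotonicity of $N\delta_N$, we find
\[
\delta_N(W)\le\delta_N(V_s)\le2\delta_N(W)+\|V_s-W\|^2/N .
\]
Since $\delta_N(W)\le\|W\|_1\to0$ as $M\to\infty$, the other claims follow.

(c) For $\beta<5/2$ we have $V_s\in L^{6/5}\subset H^{-1}$. Otherwise put $r=N^{-1/(\beta-2)}$ and $d_N=N^{-1}\int_r^1s^{4-2\beta}ds$, which has the stated order. By Newton's theorem,
\[
\delta_N\le\int_{|x|<r}V_s+\frac1{2N}\|V_s1_{\{|x|>r\}}\|_{H^{-1}}^2\le Cd_N .
\]
The trial function $cN^{-1}(\max\{|x|,r\}^{2-\beta}-1)_+$, with $c$ small, gives $\delta_N\ge c'd_N$.
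\end{proof}

For symmetric $\chi\in\cQ$ with $\|\chi\|\le1$ define
\[
\cE=\|S_1q_1\chi\|^2+\|V_{s,12}^{1/2}\,q_1q_2\chi\|^2,\qquad\lambda=\|S_1^{1/2}q_1q_2\chi\| .
\]
The form bound on $V_r$ gives $\cW\le C\cE$. The next lemma is our basic estimate for the singular interaction.

\begin{lemma}\label{lem:sing}
Let $I$ and $\Theta_j$ be as in Lemma \ref{lem:av}, with $1,3\in I$, $2\notin I$ and $|I|\ge N/3$. Suppose that the $\Theta_j$ do not act on particle $2$. Then
\[
|\la V_{12}\,p_2\Theta_1\chi,\,q_1q_2\chi\ra|\le C\sqrt\cE\,\big(\sqrt\eps\,\|\Theta_1\chi\|+\|\Theta_1S_3^{1/2}q_3\chi\|\big).
\]
\end{lemma}

\begin{proof}
Write $V=V_sw+Y+V_r$. Since $\|(V_s^{1/2}w)_{12}\,p_2\|^2\le\|\ph\|_\infty^2\delta_N$, the first part contributes at most $C\sqrt{\cE\eps}\,\|\Theta_1\chi\|$.

For $Z=Y$ or $Z=V_r$ let $R_j=S_2^{-1}Z_{j2}\,p_2$. The contribution of $Z$ is $\la q_1R_1\Theta_1\chi,S_2q_2\chi\ra$, and here the index $1$ may be averaged over $I$. We have $R_j^*R_l=p_2\,\Gamma(x_j,x_l)$, where
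\[
\Gamma(x,y)=\la Z(\cdot-x)\ph,\,S^{-2}Z(\cdot-y)\ph\ra .
\]
For $Z=V_r$ the form bound gives $|\Gamma|\le C\|\ph\|_{H^1}^2$. For $Z=Y\ge0$ we have $|\Gamma(x,y)|\le C(Y*G*Y)(x-y)$. On the diagonal this equals $C\|Y\|_{H^{-1}}^2\le CN\delta_N$. Moreover $(Y*G*Y)_{13}\le C\|Y\|_1^2S_3$, by Kato's inequality $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$. In both cases, therefore,
\[
\|R_1\Theta_1\chi\|^2\le CN\eps\|\Theta_1\chi\|^2,\qquad
|\la R_1\Theta_1q_3\chi,R_3\Theta_3q_1\chi\ra|\le C\|\Theta_1S_3^{1/2}q_3\chi\|^2 .
\]
Now apply the first inequality of Lemma \ref{lem:av} to the operators $R_j\Theta_j$.
\end{proof}

The choices $\Theta=|f\ra\la\ph|$ and $\Theta=q$ give
\begin{align}
|\cP(Vf\otimes\ph)|&\le C\|f\|\sqrt\cE\,\big(\sqrt\eps+(\alpha\cE)^{1/4}\big),\label{S1}\\
|\cC|&\le C\alpha+C\sqrt\cE\,\big(\sqrt{\eps\alpha}+\lambda\big).\label{S2}
\end{align}

\begin{proposition}\label{prop:energy}
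For $\chi=\psi_t$ and $0\le t\le T$ we have $\cE\le C\eps$ and $\alpha+\|u\|\le C\sqrt t\,\eps$.
\end{proposition}

\begin{proof}
The quantity $\la H_N\ra$ and the Hartree energy $\la\ph,h\ph\ra-\bar\Phi/2$ are conserved, and $\la\tV_{12}\ra=0$ at $t=0$. Hence, by (\ref{split}),
\[
\la h_1\ra-\la\ph,h\ph\ra+\frac{N-1}{2N}\la\tV_{12}\ra=O(1/N).
\]
Inserting $1=p+q$, we find
\begin{align*}
\la h_1\ra-\la\ph,h\ph\ra&=\|\nabla_1q_1\psi\|^2+2\re\la h\ph,u\ra+O(\alpha),\\
\la\tV_{12}\ra&=\la q_1q_2V_{12}q_1q_2\ra+2\re\cP(V\ph\otimes\ph)+O(\sqrt{\alpha\cE}).
\end{align*}
The form bound on $V_r$ and (\ref{S1}) now give
\[
\Big(1-\frac\theta2\Big)\|\nabla_1q_1\psi\|^2+\frac14\|V_{s,12}^{1/2}q_1q_2\psi\|^2\le C\big(N^{-1}+\alpha+\|u\|+\sqrt{\cE\eps}+\cE^{3/4}\alpha^{1/4}\big).
\]
With $X=\alpha+\|u\|$, it follows that $\cE\le C(\eps+X)$.

By Lemma \ref{lem:one}(a), (\ref{S1}) and (\ref{S2}), we have $|\dot\alpha|\le C(\eps+X)$. Next let $f\perp\ph$ be a normalized test orbit. Since $\Lambda\in L^1+L^\infty$, the Young and Sobolev inequalities give $\sigma^2\le C(1+\|f\|_3^2)\cE$. Thus Lemma \ref{lem:one}(b) yields
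\[
\Big|\frac d{ds}\la f_s,u_s\ra\Big|\le C(1+\|f_s\|_3)(\eps+X_s).
\]
The Strichartz estimate $\|e^{is\Delta}f\|_{L^4_sL^3_x}\le C\|f\|$, Duhamel's formula and $\|\Phi\|_\infty\le C$ show that $\int_0^T\|f_s\|_3^4\,ds\le C$. The final data $f_t$ range over a dense subset of the unit sphere of $\{\ph_t\}^\perp$. Therefore
\[
X_t^2\le C\int_0^t(\eps^2+X_s^2)\,ds,
\]
and Gr\"onwall's lemma completes the proof.
\end{proof}

Theorem \ref{thm:gen} follows from this proposition, (\ref{boost}) and Lemma \ref{lem:w}(b).

\section{Growth of Pair Correlations}\label{sec:pair}

We now make the assumptions of Theorem \ref{thm:main}, which imply those of Theorem \ref{thm:gen}. By Lemma \ref{lem:w}(b), we may move a bounded part of $V_s$ into $V_r$. We can thus assume that $V_s$ has compact support and that $\|V_s\|_1$ is as small as we wish; this does not affect $\ph_t$. The function $\omega=Nw=\frac12G*Y$ satisfies
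\begin{equation}\label{omega}
\|\omega\|_1+\|\omega\|_2\le C\|V_s\|_1,\qquad\|\omega\|_{H^1}^2\le N\eps,\qquad\big\||x|\nabla\omega\big\|_2\le C .
\end{equation}
For the last bound, observe that $(1-\Delta)(x_j\omega)=\frac12x_jY-2\partial_j\omega$ is bounded in $H^{-1}$, because $|x|V_s\in L^{6/5}$. We fix the decomposition of $V$ so that $\|\omega\,\ph\otimes\ph\|\le1/12$ on $[0,T]$.

Let $g$ and $g'$ each have the form $f\otimes f'+f'\otimes f$, with test orbits $f,f'$ independent of $N$. Define
\[
K=\omega g+g',\qquad L=q_1q_2K,\qquad B=|\ph\otimes\ph\ra\la L| ,
\]
so that $\la B_{12}\ra=\cP(K)$. From (\ref{omega}) we obtain
\begin{equation}\label{L}
\|K\|+\|\Lambda^{1/2}(L-\omega g)\|+\|\Lambda_{12}^{1/2}B_{13}^*\|\le C,\qquad\|S_1\omega g\|^2+\|S_1L\|^2\le CN\eps .
\end{equation}
Indeed, $L-\omega g=g'-p_1K-p_2q_1K$, and the function $x\mapsto\|L(x,\cdot)\|$ is bounded in $L^2\cap L^\infty$. It follows that $B_{12}$ and $B_{12}^*$ are bounded on $\cQ$. Errors will be measured by
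\[
\rho=(\sqrt\alpha+\eps)\sqrt{\alpha+1/N}+\sqrt\eps\,\lambda .
\]

\begin{proposition}\label{prop:pair}
For symmetric $\chi\in\cQ$ with $\|\chi\|\le1$ and $\cE\le C\eps$,
\[
\la\bD B_{12}\ra=\cP(V_sg)+\frac1N\la K,\tV\ph\otimes\ph\ra\,\|\Xi\|^2+O(\rho).
\]
\end{proposition}

\begin{proof}
We go through the terms of (\ref{split}).

{\it One-particle terms.} The term $\frac1N\la[B_{12},\Phi_1+\Phi_2]\ra$ is $O(\sqrt\alpha/N)$. The time derivative and the operators $h_j$ contribute $\cP((h_1+h_2-i\partial_t)K)$, where
\[
(h_1+h_2-i\partial_t)K=Yg-2\omega g-2\nabla\omega(x-y)\cdot F,\qquad F=(\nabla_x-\nabla_y)g .
\]
The function $F$ is a sum of two terms of the form $\nabla f(x)f'(y)-f'(x)\nabla f(y)$. The $L^2(dy)$ norm of such a term at $x=y+r$ is at most
\[
\|\nabla f(\cdot+r)-\nabla f\|\,\|f'\|_\infty+\|\nabla f\|_4\|f'(\cdot+r)-f'\|_4\le C|r| .
\]
Hence $\|\nabla\omega\cdot F\|\le C$ by (\ref{omega}). By (\ref{P}), the one-particle terms add up to $\cP(Yg)+O(\rho)$.

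{\it The interaction of particles 1 and 2.} We have $\frac1N|\la\tV_{12}B_{12}\ra|\le C\sqrt\alpha/N$. In $\frac1N\la B_{12}\tV_{12}\ra=\frac1N\la\tV L\otimes\Xi,\chi\ra$, write $\chi=p_1p_2\chi+\chi'$. The first part gives the second term in the proposition. For the other part we use $\|\Lambda_{12}^{1/2}\chi'\|\le C\sqrt\eps$. By (\ref{L}) and the form bound on $V_r$,
\[
\|\Lambda^{-1/2}(\tV L-V_s\omega g)\|\le C\sqrt{N\eps} .
\]
So this part equals
\[
\la V_swg\otimes\Xi,\chi'\ra+O(\eps/\sqrt N)=\cP(V_swg)+O(\eps\sqrt\alpha+\eps/\sqrt N),
\]
where we used $\|(V_sw)_{12}^{1/2}p_1\|^2\le C\delta_N$. Note that $\cP(Yg)+\cP(V_swg)=\cP(V_sg)$.

{\it The interaction with a third particle.} By symmetry, the remaining terms add up to $\frac{2(N-2)}N\la[B_{13},\tV_{12}]\ra$. First,
\[
|\la\tV_{12}B_{13}\ra|=|\la q_1\chi,\tV_{12}B_{13}\chi\ra|\le C\sqrt\cW\,\|q_1q_3\chi\|\le C\sqrt\eps\,\lambda .
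\]
Next, divide $\{3,\dots,N\}$ into sets $I'\ni3$ and $I''$, each of size at least $N/3$. For $j\in I=\{1\}\cup I'$ put $\Theta_j=|I''|^{-1}\sum_{l\in I''}B_{jl}^*$. By (\ref{L}) and Lemma \ref{lem:av}, if $\xi$ is symmetric in $I''$ and $l\in I''$, then
\begin{equation}\label{theta}
\|\Lambda_{12}^{1/2}\Theta_1\xi\|\le C\big(N^{-1/2}\|\xi\|+\|q_l\xi\|\big).
\end{equation}
We decompose $\la B_{13}\tV_{12}\ra=\la\Theta_1\chi,\tV_{12}\chi\ra$ as
\begin{multline*}
\la\Theta_1q_2\chi,\tV_{12}p_2\chi\ra+\la\Theta_1q_2\chi,\tV_{12}q_2\chi\ra\\
+\la\Theta_1p_2\chi,(\tV_{12}p_1+(\tV_{12}-V_{12})q_1)q_2\chi\ra+\la V_{12}p_2\Theta_1\chi,q_1q_2\chi\ra .
\end{multline*}
In the first term write $B_{1l}^*=q_lB_{1l}^*$ and move $q_l$ to the right; this gives the bound $C\alpha$. By (\ref{theta}), the second term is at most $C\sqrt\eps(\sqrt{\alpha/N}+\lambda)$, and the third is at most $C\sqrt{\alpha(\alpha+1/N)}$. By Lemma \ref{lem:sing} and (\ref{theta}), the fourth is at most
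\[
C\sqrt\eps\,\big(\sqrt{\eps(\alpha+1/N)}+\sqrt{\eps/N}+\lambda\big).
\]
Since $\eps\ge1/N$, all four terms are $O(\rho)$.
\end{proof}

Now take $g=\ph\otimes\ph$ and $g'=f\otimes f$, where $f$ is a test orbit with $\|f\|^2\le1/12$. Then $\|K\|\le1/6$. On symmetric functions define
\[
\cB=\frac1N\sum_{i\ne j}B_{ij},\qquad\cM=1+\cN+\cB+\cB^* .
\]
If $\cN\xi=n\xi$, then $\|q_1q_2\xi\|\le(n/N)\|\xi\|$, so $\|\cB\xi\|\le n\|K\|\|\xi\|$. Since $\cB$ lowers $\cN$ by two, we get $(\cB+\cB^*)^2\le\frac14(\cN+1)^2$. Therefore
\begin{equation}\label{M}
\tfrac12(\cN+1)\le\cM\le\tfrac32(\cN+1),\qquad\|(\cN+1)\xi\|\le2\|\cM\xi\| .
\end{equation}

\begin{proposition}\label{prop:res}
For $z\ge1$ let $b=\la\psi,\cM(\cM+z)^{-1}\psi\ra$, and let $\alpha,\lambda,\Xi,\rho$ refer to the vector $\chi=z(\cM+z)^{-1}\psi$. Then, with constants independent of $z$,
\begin{equation}\label{chi}
\alpha\le2zb/N,\qquad\lambda^2\le C(z/N)^{3/2}\sqrt{\eps b},
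\end{equation}
and, with $J(t)=\la f\otimes f,\tV\ph\otimes\ph\ra$,
\begin{equation}\label{bdot}
z\dot b=2\,\frac{N-1}N\,\|\Xi\|^2\im J+O(N\rho).
\end{equation}
\end{proposition}

\begin{proof}
The spectral theorem gives $\la\chi,\cM\chi\ra\le zb$ and $\|\cM\chi\|^2\le z^2b$. By (\ref{M}), this implies the bound on $\alpha$, and also $\|q_1q_2\chi\|\le2z\sqrt b/N$.

We next estimate the energy of $\chi$. Put $Z^{(1)}=S_1q_1$ and $Z^{(2)}=V_{s,12}^{1/2}q_1q_2$. Let $\cM^{(j)}$ be defined like $\cM$, but with sums over the particles $j+1,\dots,N$ only. It satisfies (\ref{M}) with the number of excitations among these particles in place of $\cN$. Apply $Z^{(j)}$ to $(\cM+z)\chi=z\psi$. Since $q_1B_{1l}=0$, we obtain
\begin{equation}\label{comm}
(\cM^{(j)}+j+z)Z^{(j)}\chi=zZ^{(j)}\psi-r^{(j)},
\end{equation}
where
\[
r^{(1)}=\frac2N\sum_{l\ge2}S_1B_{1l}^*\chi,\qquad
r^{(2)}=\frac2NV_{s,12}^{1/2}\Big(B_{12}^*+\sum_{l\ge3}(B_{1l}^*q_2+B_{2l}^*q_1)\Big)\chi .
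\]
The right side of (\ref{comm}) is in $L^2$, and $\cM^{(j)}+j+z$ is a bounded invertible operator in the last $N-j$ variables. Hence $Z^{(j)}\chi\in L^2$. The same argument shows that $(\cM+z)^{-1}$ is bounded on the symmetric part of $\cQ$.

By Lemma \ref{lem:av} and (\ref{L}),
\[
\|r^{(1)}\|^2\le CN\eps(\alpha+1/N)\le Cz\eps .
\]
Take the scalar product of (\ref{comm}) with $Z^{(1)}\chi$ and use Proposition \ref{prop:energy}. This gives $\|S_1q_1\chi\|^2\le C\eps$, and then
\[
(N-1)\|S_1q_1q_2\chi\|^2\le2\la Z^{(1)}\chi,\cM^{(1)}Z^{(1)}\chi\ra\le Cz\eps .
\]
The bound on $\lambda$ follows from $\lambda^2\le\|S_1q_1q_2\chi\|\|q_1q_2\chi\|$. By (\ref{L}) and $\int V_sw^2\le\delta_N$, we also have $\|r^{(2)}\|\le C(\sqrt\eps+\sqrt\alpha)\le C\sqrt\eps$. Hence $\|Z^{(2)}\chi\|^2\le C\eps$. Thus $\cE\le C\eps$ for $\chi$, and Proposition \ref{prop:pair} applies.

Since $\bD(\cM+z)^{-1}=-(\cM+z)^{-1}(\bD\cM)(\cM+z)^{-1}$, we have $iz\dot b=\la\chi,\bD\cM\,\chi\ra$. By Lemma \ref{lem:one}(a),
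\[
z\dot b=2(N-1)\im\big(\la\bD B_{12}\ra-\cP(V\ph\otimes\ph)-\cC\big)+O(\sqrt\alpha).
\]
The singular term $\cP(V_s\ph\otimes\ph)$ cancels, by Proposition \ref{prop:pair}. The terms $\cP(V_r\ph\otimes\ph)$ and $\cC$ are $O(\rho)$, by (\ref{P}) and (\ref{S2}). Since $\la\omega\ph\otimes\ph,\tV\ph\otimes\ph\ra$ is real, (\ref{bdot}) follows.
\end{proof}

\section{Derivation of the Exact Rate}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quantities $\mu+\sqrt k\,\delta_N$ and $\mu+\sqrt k\,\eps$ differ by at most a factor two, so we work with the second.

\medskip

{\it Upper bound.} Apply Proposition \ref{prop:res} with $f=0$ and $z=N/\kappa$, for real $\kappa\in[1,N]$. Then $b(0)\le\kappa/N$ and
\[
|\dot b|\le C\kappa\rho\le C\big(b+\kappa/N+\kappa\eps^2+\kappa^{1/4}\eps^{3/4}b^{1/4}\big).
\]
On the interval $[0,t]$ we bound the last term by $b/t+t^{1/3}\kappa^{1/3}\eps$ and use Gr\"onwall's lemma. The function $x/(x+z)$ is operator monotone, so $e_\kappa\le3b$ by (\ref{M}). Therefore
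\begin{equation}\label{ek}
e_\kappa(t)\le C\big(\kappa/N+\kappa\eps^2+t^{4/3}\kappa^{1/3}\eps\big).
\end{equation}
For $0\le x\le k$ we have $\min\{x,\sqrt x\}\le2\sum_{1\le4^j\le k}2^j\min\{1,4^{-j}x\}$. Hence $\bar m\le2\sum_j2^je_{k/4^j}$. Fix an integer $l\ge0$. Using $e_{k/4^j}\le e_k$ for $j<l$, and (\ref{ek}) for $j\ge l$, we get
\begin{equation}\label{mbar}
\bar m\le2^{l+1}e_k+C2^{-l}(\mu+k\eps^2)+Ct^{4/3}\sqrt k\,\eps .
\end{equation}
Take $l=0$. Propositions \ref{prop:static} and \ref{prop:energy} and (\ref{ek}) then give $D_k\le C(\mu+\sqrt k\,\eps+k\eps^2)$. This proves the upper bound if $\sqrt k\,\eps\le1$, and otherwise it follows from $D_k\le2$.

\medskip

{\it Lower bound.} If the lower bound fails, there is a sequence of pairs $(N,k)$, with $N\to\infty$, along which
\begin{equation}\label{contra}
\sup_{0\le t\le T}D_k(t)=o\big(\min\{1,\mu+\sqrt k\,\eps\}\big).
\end{equation}
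After passing to a subsequence, one of the following two cases occurs. The terms $o(\cdot)$ below are uniform in $t\in[0,T]$.

\medskip

{\it Case 1: $N\eps$ is bounded, or $\sqrt k\,\eps/\mu\to0$.} Then $\sqrt k\,\eps\le C\mu$ and $N\eps^2\to0$. By (\ref{static}), $\mu\la1_{\{\cN\ge1\}}\ra\le e_k\le D_k=o(\mu)$. Hence, up to a phase, $\psi_t=\ph_t^{\otimes N}+o(1)$ in norm.

By the additional assumption of the theorem, the symmetric function $\tV\ph\otimes\ph$ is not zero at $t=0$. By polarization we can choose a test orbit $f$ with $\|f\|^2\le1/12$ and $\im J(0)>0$. Since $J$ is continuous, $\int_0^{t_0}\im J>0$ for some $t_0\le T$.

Fix $z\ge1$ and use Proposition \ref{prop:res}. We have $\la\ph^{\otimes N},\cM\ph^{\otimes N}\ra=1$ and $\|\cM\ph^{\otimes N}\|\le3/2$. Therefore
\[
zb=1+O(1/z)+o(1),\qquad\chi=\ph^{\otimes N}-(\cM+z)^{-1}\cM\ph^{\otimes N}+o(1),
\]
the second identity holding up to a phase. By (\ref{M}), $\|\cN^{1/2}(\cM+z)^{-1}\|\le z^{-1/2}$. It follows that, for the vector $\chi$,
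\[
N\alpha\le C/z+o(1),\qquad\|\Xi\|^2=1+O(1/z)+o(1).
\]
By (\ref{chi}), $N\sqrt\eps\,\lambda\le Cz^{3/4}N^{1/4}\eps^{3/4}\to0$. Hence $N\rho\le Cz^{-1/2}+o(1)$. Integrating (\ref{bdot}) over $[0,t_0]$ and letting $N\to\infty$, we obtain $\int_0^{t_0}\im J\le Cz^{-1/2}$. This is false for large $z$.

\medskip

{\it Case 2: $N\eps\to\infty$ and $\mu\le C\sqrt k\,\eps$.} Now $\delta_N/\eps\to1$. Since $D_k$ is nondecreasing in $k$, we may replace $k$ by $\min\{k,\lfloor\eps^{-2}\rfloor\}$. We can thus assume $\sqrt k\,\eps\le1$, so that $\mu+k\eps^2\le C\sqrt k\,\eps$.

Let $f$ be the test orbit whose initial value is the normalization of $q(|\ph|^2\ph)$. This vector is not zero, because a nonzero continuous $L^2$ function cannot have constant modulus on the set where it does not vanish. Apply Proposition \ref{prop:pair} with $\chi=\psi$, $g=\frac12(f\otimes\ph+\ph\otimes f)$ and $g'=0$, and subtract the result from Lemma \ref{lem:one}(b). Since $f$ is bounded, $\sigma^2\le C\alpha$. Also $\lambda^2\le C\sqrt{\eps\alpha}$ and $\|(\tV-V_s)\ph\otimes\ph\|\le C$. We obtain
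\begin{equation}\label{shift}
i\frac d{dt}\big(\la f,u\ra-\cP(K)\big)=-\int V_s(r)w(r)\,\Omega_t(r)\,dr+O\big(\|u\|+\eps^{3/4}\alpha^{1/4}+\eps^2+N^{-1}\big),
\end{equation}
where
\[
\Omega_t(r)=\int\overline{g(y+r,y)}\,\ph(y+r)\ph(y)\,dy .
\]
The function $\Omega$ is bounded and continuous in $(t,r)$, and $\Omega_0(0)=\|q(|\ph|^2\ph)\|>0$. The measure $V_sw\,dr$ has total mass $\delta_N$. Its mass outside any fixed ball centered at the origin is at most $C\|w\|_1\le C/N=o(\eps)$. So for small $t$ the real part of the integral in (\ref{shift}) is at least $(c-o(1))\eps$.

By (\ref{ek}) with $\kappa=1$, we have $\alpha=e_1\le Ct^{4/3}\eps+o(\eps)$. By Proposition \ref{prop:energy}, $\|u\|\le Ct^{1/2}\eps$. The error in (\ref{shift}) is therefore at most $Ct^{1/3}\eps+o(\eps)$, and $|\cP(K)|\le Ct^{4/3}\eps+o(\eps)$ by (\ref{P}). Integrating (\ref{shift}), we find for small $t$
\[
\|u_t\|\ge\big(ct-Ct^{4/3}-o(1)\big)\eps .
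\]
Together with the lower bounds in (\ref{static}) and with (\ref{mbar}), this gives
\[
(1+2^{l+3})D_k(t)\ge\big(2ct-Ct^{4/3}-C2^{-l}-o(1)\big)\sqrt k\,\eps .
\]
We choose first $t$ small and then $l$ large, both independent of $N$. Then $D_k(t)\ge c'\sqrt k\,\eps$ for large $N$, which contradicts (\ref{contra}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOS} N. Benedikter, G. de Oliveira, B. Schlein: Quantitative derivation of the Gross--Pitaevskii equation. arXiv:1208.0373.

\bibitem{BK} C. Brennecke, W. Kroschinsky: Derivation of the Gross--Pitaevskii dynamics through renormalized excitation number operators. arXiv:2407.10650.

\bibitem{C} T. Cazenave: {\it Semilinear Schr\"odinger Equations.} Courant Lecture Notes 10, AMS, 2003.

\bibitem{CL} L. Chen, J. O. Lee: Rate of convergence in nonlinear Hartree dynamics with factorized initial data. arXiv:1008.3942.

\bibitem{CLL} L. Chen, J. O. Lee, J. Lee: Rate of convergence towards Hartree dynamics with singular interaction potential. arXiv:1708.07278.

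\bibitem{CLS} L. Chen, J. O. Lee, B. Schlein: Rate of convergence towards Hartree dynamics. arXiv:1103.0948.

\bibitem{ES} L. Erd\H os, B. Schlein: Quantum dynamics with mean field interactions: a new approach. arXiv:0804.3774.

\bibitem{EY} L. Erd\H os, H.-T. Yau: Derivation of the nonlinear Schr\"odinger equation from a many body Coulomb system. {\it Adv. Theor. Math. Phys.} {\bf 5} (2001), 1169--1205.

\bibitem{GV} J. Ginibre, G. Velo: The classical field limit of scattering theory for non-relativistic many-boson systems I, II. {\it Commun. Math. Phys.} {\bf 66} (1979), 37--76, and {\bf 68} (1979), 45--68.

\bibitem{H} K. Hepp: The classical limit for quantum mechanical correlation functions. {\it Commun. Math. Phys.} {\bf 35} (1974), 265--277.

\bibitem{KP} A. Knowles, P. Pickl: Mean-field dynamics: singular potentials and rate of convergence. arXiv:0907.4313.

\bibitem{MPP} D. Mitrouskas, S. Petrat, P. Pickl: Bogoliubov corrections and trace norm convergence for the Hartree dynamics. arXiv:1609.06264.

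\bibitem{PPS} T. Paul, M. Pulvirenti, S. Simonella: On the size of chaos in the mean field dynamics. arXiv:1708.07701.

\bibitem{P1} P. Pickl: A simple derivation of mean field limits for quantum systems. {\it Lett. Math. Phys.} {\bf 97} (2011), 151--164.

\bibitem{P2} P. Pickl: Derivation of the time dependent Gross--Pitaevskii equation with external fields. arXiv:1001.4894.

\bibitem{RS} I. Rodnianski, B. Schlein: Quantum fluctuations and rate of convergence towards mean field dynamics. arXiv:0711.3087.

\bibitem{S} H. Spohn: Kinetic equations from Hamiltonian dynamics: Markovian limits. {\it Rev. Mod. Phys.} {\bf 52} (1980), 569--615.

\end{thebibliography}

\end{document}
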